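\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\tG}{{\tt G}}
\newcommand{\tH}{{\tt H}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{The magnitude homology of planar graphs is torsion-free}
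\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral magnitude homology of every planar graph is torsion-free, in all bidegrees. The same holds for planar digraphs, for planar graphs with edge lengths, and for arbitrary subsets of a geodesic space which embeds topologically in the $2$-sphere. The proof realises the magnitude complex as a stalk of a rigid complex built on a triangulated sphere, and lifts a minimal model of the latter from $\bF_p$ to the $p$-adic integers. As a further consequence, order complexes of posets of dimension at most three have torsion-free homology.
\end{abstract}
\maketitle

\section*{Introduction}

The magnitude of a graph is a power series which Leinster~\cite{Lei} extracted from the shortest path metric. Hepworth and Willerton~\cite{HW} categorified it by the bigraded magnitude homology groups $\MH_{k,l}(\tG)$, and Leinster and Shulman~\cite{LS} extended these groups to metric spaces. Torsion in magnitude homology is invisible to magnitude, and it has been studied since the theory began.

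Hepworth and Willerton asked whether torsion occurs at all. Kaneta and Yoshinaga~\cite{KY} found it in the Hasse diagram of a triangulated projective plane. Sazdanovic and Summers~\cite{SS} then showed that every finitely generated Abelian group embeds in the magnitude homology of some graph; see also~\cite{MS}. In the opposite direction, Caputi and Collari~\cite{CC} asked how complicated a graph has to be in order to carry given torsion. They proved that, in each homological degree, the exponent of the torsion is bounded in terms of the circuit rank $\#E-\#V+1$. Their bound is not explicit, and it gives no uniform control on a class of unbounded circuit rank.

Torsion is known to be absent from several families whose homology can be computed. These include diagonal graphs~\cite{HW}, cycles~\cite{Gu}, certain outerplanar graphs~\cite{SS}, geodetic graphs~\cite{AW}, and tope graphs of real hyperplane arrangements~\cite{Koi}. As far as we know, the question was open even for the class of all outerplanar graphs.

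\subsection*{Statement of results}
We show that torsion requires topological complexity: it cannot occur in the plane -- \emph{cf.}~Theorem~\ref{thm:planar}.

\begin{mainthm}\label{thm:A}
If $\tG$ is a planar graph, then $\MH_{k,l}(\tG;\bZ)$ is a free Abelian group for all $k$ and $l$.
\end{mainthm}

In particular, the magnitude Betti numbers of a planar graph do not depend on the field of coefficients. The result is local: torsion in length $l$ forces a subdivision of ${\tt K}_5$ or ${\tt K}_{3,3}$ inside a ball of radius $l$ (Corollary~\ref{cor:local}). Sparsity alone does not explain it, since graphs of treewidth at most $9$ have torsion of every order in bidegree $(3,4)$ (Example~\ref{ex:moore}).

The edges in Theorem~\ref{thm:A} may be directed or have arbitrary positive lengths, and one may pass to any subset of the vertices with the induced distance. This gives a statement about metric spaces -- \emph{cf.}~Corollary~\ref{cor:geodesic}.

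\begin{mainthm}\label{thm:B}
Let $Y$ be a geodesic metric space homeomorphic to a subset of the $2$-sphere. Then every subset of $Y$ has torsion-free magnitude homology.
\end{mainthm}

Examples are subsets of normed planes, of Riemannian $2$-spheres, and of the surfaces of convex polyhedra. Geodesics are allowed to branch, in contrast with Gomi's computation for geodesic spaces~\cite{Gom}.

The same argument, run on the boundary of a tetrahedron, gives a result on posets. Chach\'olski, Levi and Meshulam~\cite{CLM} proved that the order complex of a poset of dimension at most two is contractible or a wedge of spheres, up to homotopy. We obtain the following -- \emph{cf.}~Corollary~\ref{cor:posets} and Example~\ref{ex:moore}.

\begin{mainthm}\label{thm:C}
The order complex of a finite poset of order dimension at most three has torsion-free homology. This fails in dimension four.
\end{mainthm}

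The proofs do not compute the groups. Planarity enters through one elementary fact: the two Voronoi cells of a pair of weighted points are connected, and so, on a sphere, acyclic when both are non-empty. We use it to turn the bar resolution which computes magnitude homology into a complex on the sphere whose endomorphisms have the cohomology of $S^2$. The magnitude complex is one of its stalks. Our main technical result, Theorem~\ref{thm:rigid}, says that all stalks of such a complex have torsion-free cohomology. To prove it, we lift a minimal model from $\bF_p$ to the $p$-adic integers. A dimension count identifies the obstructions with those for lifting a local system on a disjoint union of $2$-spheres, and these vanish.

Several tools are adapted from elsewhere. The description of magnitude homology by a bar resolution is due to Asao and Ivanov~\cite{AI}. Our complexes are a combinatorial, associated graded version of Tamarkin's sheaves on $S^2\times\bR$~\cite{Tam}, written with simplicially controlled chain maps as in~\cite{RW}. We use Barannikov's normal form~\cite{Bar}. The analysis of how it changes, and the surface this produces, follow the theory of normal rulings of Legendrian links~\cite{CP,Fuc,STZ}. The dimension count is modelled on that of Henry and Rutherford~\cite{HR}, who treat strands of rank one. Finally, the idea that rigidity can exclude torsion appears, for quiver representations, in work of Crawley-Boevey~\cite{CB}.

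\subsection*{Conventions}
Graphs are finite and, unless stated otherwise, connected. Homology has integer coefficients when none are displayed. Throughout, $p$ is a prime, $\bZ_p$ is the ring of $p$-adic integers, and $R$ is a commutative ring. Apart from magnitude and simplicial chains, complexes are graded cohomologically. Brackets denote graded commutators.

\section{Basic notions}

In this section we recall magnitude homology, and we set up the two kinds of complexes used in the proof.

\subsection{Magnitude homology}
Let $M$ be a set with a distance $d\colon M\times M\to[0,\infty]$ which satisfies the triangle inequality and vanishes exactly on the diagonal. Symmetry is not required. For a real number $l\geq0$, the group $\MC_{k,l}(M)$ is freely generated by the tuples $(x_0,\dots,x_k)$ with $x_{i-1}\ne x_i$ and with \emph{length} $\sum_i d(x_{i-1},x_i)=l$. The differential is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves the length, and is zero otherwise. Its homology is $\MH_{k,l}(M)$. The complex is the direct sum of the subcomplexes $\MC_{*,l}(x,y)$ spanned by the tuples from $x$ to $y$.

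\begin{defn}
A \emph{weighted graph} is a graph in which each of the two orientations of each edge has a positive real length. A \emph{planar metric} is a subset of the vertices of a weighted planar graph, equipped with the restriction of the shortest path distance.
\end{defn}

\subsection{Filtered complexes}\label{sec:filtered}
In this subsection $R=\bZ/p^n$, with $n\geq1$. Let $L$ be a finite totally ordered set, whose elements we call \emph{pieces}. For each piece $i$, let $X_i$ be a non-zero finitely generated free $R$-module concentrated in one degree, $\deg i$. We write $A_L$ for the graded algebra of \emph{triangular} endomorphisms of $X=\bigoplus_i X_i$, that is, those whose block $a_{ij}\colon X_j\to X_i$ vanishes unless $i\le j$. An element of $A_L^0$ is \emph{unipotent} if its diagonal blocks are identities. A \emph{differential} is an element $\delta\in A^1_L$ with $\delta^2=0$. It makes $A_L$ a complex, under $[\delta,-]$.

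\begin{defn}
A differential $\mu$ is a \emph{matching} if $L$ is partitioned into pairs $\{i<j\}$, called \emph{bars}, such that $\mu_{ij}$ is an isomorphism for every bar and all other blocks vanish. A differential is \emph{pure} if it equals $u\mu u^{-1}$, with $\mu$ a matching and $u$ unipotent.
\end{defn}

We use Barannikov's theorem~\cite{Bar} in the following form. Over a field, an acyclic differential is conjugate, by an invertible element of $A^0_L$, to one which groups the vectors of some bases of the $X_i$ into pairs $x\mapsto y\mapsto0$. Moreover, the number of pairs joining two given pieces is an invariant of the differential.

In particular, a pure differential determines its bars, as one sees by reducing modulo $p$. Suppose that $\delta=u\mu u^{-1}$ and $\delta'=u'\mu'u'^{-1}$ are pure with the same bars, and that $\delta'a=a\delta$ with $a\in A^0_L$. The element $u'^{-1}au$ intertwines $\mu$ and $\mu'$, and it has the same diagonal blocks as $a$. Hence
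\begin{equation}\label{eq:bar}
\mu'_{ij}\,a_{jj}=a_{ii}\,\mu_{ij}\qquad\text{for every bar }\{i<j\}.
\end{equation}
Taking $a=1$ shows that a pure differential also determines its \emph{bar isomorphisms} $\mu_{ij}$. Purity is preserved under conjugation by any invertible element of $A^0_L$.

\begin{lemma}\label{lem:subspace}
Let $\delta$ be an acyclic differential over $\bF_p$ which is not pure. Then there are a piece $i$ and a subspace $0\ne U\subsetneq X_i$ such that $a_{ii}U\subseteq U$ for all $a\in A_L^0$ commuting with $\delta$.
\end{lemma}

\begin{proof}
Put $F_j=\bigoplus_{i\le j}X_i$. The images of $F_i\cap\delta F_j$ and of $F_i\cap\delta^{-1}F_j$ in $X_i$ are preserved by every such $a_{ii}$. In a Barannikov basis, the first is spanned by the targets in $X_i$ whose partner lies in $F_j$. The second is spanned by all the targets in $X_i$, and by the sources in $X_i$ whose partner lies in $F_j$. If these subspaces are always $0$ or $X_i$, then the basis vectors of each piece have their partners in a single piece, and $\delta$ is pure.
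\end{proof}

An endomorphism of degree $0$ commuting with a matching is a collection of chain maps between its bars. The chain maps from a bar $\{i<j\}$ to a bar $\{i'<j'\}$ are as follows.
\begin{itemize}
\item[(C1)] If $\deg j=\deg j'$, the component $X_j\to X_{j'}$ is arbitrary and it determines the component $X_i\to X_{i'}$. One of them vanishes if and only if the other does.
\item[(C2)] If $\deg j=\deg i'$, they are the arbitrary maps $X_j\to X_{i'}$.
\item[(C3)] In all other cases there is only the zero map.
\end{itemize}

\begin{lemma}\label{lem:twolifts}
Let $\delta$ and $\delta'$ be pure differentials over $\bZ/p^{n+1}$ which agree modulo $p^n$. Then $\delta'-\delta=p^n[\delta,a]$ for some $a\in A_L^0$. On each bar where $\delta$ and $\delta'$ have the same isomorphism $\mu_{ij}$, we have $\mu_{ij}a_{jj}\equiv a_{ii}\mu_{ij}\pmod p$.
\end{lemma}

\begin{proof}
The two differentials have the same bars, so $\delta'=g\delta g^{-1}$ for an invertible $g\in A^0_L$. Modulo $p^n$, the element $g$ commutes with $\delta$. By (C1)--(C3), whether a non-zero chain map between two bars is triangular depends only on the positions of the bars. Hence $g\bmod p^n$ lifts to an invertible $g_1\in A^0_L$ commuting with $\delta$. Write $gg_1^{-1}=1-p^na$. This gives the first claim, and the second follows from~\eqref{eq:bar}.
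\end{proof}

\subsection{Sheet complexes}
Fix an oriented simplicial triangulation $\Delta$ of the $2$-sphere, with vertex set $V$. We consider real-valued functions $f$ defined on non-empty subsets $|f|\subseteq V$. Write $f\ge g$ if $|g|\subseteq|f|$ and $f(v)\ge g(v)$ for all $v\in|g|$. We say that $f$ \emph{touches} $g$, and write $f\trianglerighteq g$, if in addition $f(v)=g(v)$ for some $v\in|g|$. We write $f\vartriangleright g$ if $f\trianglerighteq g$ and $f\ne g$.

If $f\ge g\ge h$ and $f\trianglerighteq h$, then $f\trianglerighteq g\trianglerighteq h$. So, for any set $I$ of functions, the non-touching pairs span an ideal in the $R$-linearisation of the poset $(I,\ge)$. We denote the quotient category by $R[I]$. In it, $\Hom(f,g)$ is $R$ if $f\trianglerighteq g$, and is zero otherwise.

By a \emph{complex over $R[I]$} we mean a bounded complex of finite direct sums of objects. Explicitly, it consists of finitely generated graded free modules $X_f$, almost all zero, and of a square-zero matrix $\delta$ of degree $1$, with blocks $X_f\to X_g$ for $f\trianglerighteq g$. Matrices are multiplied as usual, and the blocks at non-touching pairs are then discarded. The matrices of all degrees between two complexes $X$ and $Y$ form the complex $\Hom(X,Y)$.

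\begin{defn}
A \emph{sheet} is a function whose domain is a simplex of $\Delta$. A \emph{sheet complex} is a complex $X$ over $R[I]$, where $I$ is the set of all sheets. Its \emph{stalk} at a sheet $s$ is the complex $(X_s,\delta_{ss})$. It is \emph{minimal} if $\delta_{ss}=0$ for all $s$.
\end{defn}

For a sheet $s_0$ and a simplex $\sigma\supseteq|s_0|$, let $[s_0,\sigma]$ be the set of sheets which extend $s_0$ and have domain contained in $\sigma$. We call it a \emph{line} if $\dim\sigma-\dim|s_0|=1$, and a \emph{grid} if $\dim\sigma-\dim|s_0|=2$. These sets are convex for $\ge$, and on them $\trianglerighteq$ coincides with $\ge$. Therefore restriction to a line or to a grid is a functor from sheet complexes to ordinary complexes. Lines are totally ordered.

Consider a grid $[s_0,\tau]$, where $|s_0|=\{v\}$ and $\tau=(v,w,u)$ is positively oriented. We give its sheets the coordinates $(s(w),s(u))$, with $-\infty$ for an undefined value. This identifies the grid with the poset $[-\infty,\infty)^2$. Its \emph{rows}, on which $s(u)$ is constant, and its \emph{columns}, on which $s(w)$ is constant, are lines.

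\begin{lemma}\label{lem:incidence}
The following hold.
\begin{enumerate}
\item Every line is a row of exactly one grid, and a column of exactly one grid.
\item The lines and grids containing a given sheet form, under inclusion, a single cycle.
\item Two sheets $s\vartriangleright s'$ lie either in exactly one grid and no line, or in exactly one line and just the two grids containing it.
\end{enumerate}
Thus a morphism of sheet complexes, of any degree, is the same as a collection of matrices on the grids, triangular for $\geq$, which agree on the lines.
\end{lemma}

\begin{proof}
The grids containing $[s_0,\sigma]$ correspond to the pairs $(v,\tau)$, with $v$ a vertex of $|s_0|$ and $\tau$ a triangle containing $\sigma$. For a line there are two such pairs. In the orientation of $\tau$, the vertex of $\sigma\setminus|s_0|$ follows $v$ for one pair and precedes $v$ for the other. This proves (1).

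In (2), the cycle has one grid for each triangle at $|s|$ if $|s|$ is a vertex. It has four grids if $|s|$ is an edge, and three if $|s|$ is a triangle.

For (3), let $Z\subsetneq|s|$ be the non-empty set on which $s$ and $s'$ agree. Both sheets lie in $[s_0,\sigma]$ exactly when $s_0$ is a restriction of $s|_Z$ and $\sigma\supseteq|s|$. The two cases are $\dim|s|-\dim Z=2$ and $\dim|s|-\dim Z=1$.
\end{proof}

\section{Rigidity and torsion}

In this section we prove the following theorem, and then construct complexes to which it applies.

\begin{theorem}\label{thm:rigid}
Let $Y$ be a sheet complex over $\bZ$ which is acyclic on every line. Suppose that $\rH^n\End(Y\otimes\bF_p)$ is one-dimensional for $n=0,2$, and is zero otherwise. Then the cohomology of each stalk of $Y$ has no $p$-torsion.
\end{theorem}

By cancelling invertible entries of the differential one at a time, we find a minimal sheet complex $(X,\delta)$ over $\bF_p$ which is homotopy equivalent to $Y\otimes\bF_p$. It is acyclic on every line, and therefore on every grid. We fix $X$ until the end of Section~\ref{sec:lifting}, and we put $\fg=\End(X)$. Our goal is to lift $X$ to a \emph{minimal} sheet complex over $\bZ_p$. Lines and grids on which $X$ vanishes will be ignored.

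\subsection{Refinements}
Decompose each $X_s$ as a direct sum of non-zero homogeneous subspaces $X_i$, the pieces of $s$. Order the pieces of $s$ totally, so that their degrees do not decrease. The pieces on a line are then totally ordered, first by sheet and then within each sheet. The pieces on a grid have two total orders. The \emph{row order} compares $s(u)$, then $s(w)$, and then the positions within a sheet. The \emph{column order} compares $s(w)$, then $s(u)$, and then the positions within a sheet.

A \emph{sweep} of a grid is a sequence of total orders $L_0,\dots,L_m$ from the row order to the column order, in which each step interchanges two adjacent pieces and no pair is interchanged twice. Sweeps always exist. A \emph{refinement} of $X$ is a choice of ordered pieces, together with a sweep of each grid.

A refinement gives a finite directed graph, whose vertices we call \emph{nodes} and whose edges we call \emph{slices}. Each grid contributes a path
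\[
e_0\xrightarrow{\ L_0\ }e_1\xrightarrow{\ L_1\ }\cdots\xrightarrow{\ L_m\ }e_{m+1}\ .
\]
Each line contributes one more slice. It goes from the last node of the grid in which the line is a column, to the first node of the grid in which it is a row. At every node, the pieces of the grid are partitioned among the incoming slices, and also among the outgoing slices. By Lemma~\ref{lem:incidence}, the slices containing a given piece form a single directed cycle.

Every slice $L$ is a totally ordered set of pieces, and so has an algebra $A_L$. For the nodes, we put
\[
A_{e_0}=A_{L_0}\ ,\qquad A_{e_j}=A_{L_{j-1}}\cap A_{L_j}\quad(1\le j\le m)\ ,\qquad A_{e_{m+1}}=A_{L_m}\ .
\]
We call $e_0$ and $e_{m+1}$ \emph{end nodes}. Whenever $L$ is incident to $e$, there is a homomorphism $A_e\to A_L$. It is an inclusion, or the restriction to a row or column.

Let $\fb$ be the algebra of families $(a_e)\in\prod_eA_e$ which agree on every slice. By Lemma~\ref{lem:incidence}, it is the subalgebra of $\fg$ consisting of the endomorphisms whose diagonal blocks $a_{ss}$ are triangular with respect to the pieces. In particular, $\fb^1$ consists of the elements of $\fg^1$ with $a_{ss}=0$ for all $s$, and $\delta\in\fb^1$. We write $a_e$ and $a_L$ for the images of $a\in\fb$, and we set
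\[
B_e=[\delta_e,A_e^0]\ ,\qquad B_L=[\delta_L,A_L^0]\ .
\]

\begin{defn}
A refinement is \emph{tight} if every $\xi\in\fb^1$ such that $\xi_L\in B_L$ for all slices $L$ belongs to $[\delta,\fb^0]$.
\end{defn}

\begin{proposition}\label{prop:tight}
There is a tight refinement for which $\delta$ is pure on every slice.
\end{proposition}

\begin{proof}
First take as pieces the non-zero homogeneous components of the $X_s$, so that $\fb^0=\fg^0$. An element $\xi$ as in the definition is a cocycle on each grid, hence a cocycle of $\fg$. Since $\rH^1(\fg)=0$, this refinement is tight.

Now choose a tight refinement with as many pieces as possible, and suppose that some $\delta_L$ is not pure. Let $U\subset X_i$ be given by Lemma~\ref{lem:subspace}. Replace the piece $X_i$ by two consecutive pieces: first $U$, and then a complement. Replace each interchange involving $i$ by two consecutive interchanges. This gives a new refinement, whose data we denote by primes. Each old slice $K$ gives a new slice $K'$ with $A_{K'}\subseteq A_K$. Moreover, $\fb'^0=\{a\in\fb^0\mid a_{ii}U\subseteq U\}$.

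Let $\xi\in\fb'^1$ be a coboundary on every new slice. Then it is one on every old slice, so $\xi=[\delta,a]$ with $a\in\fb^0$. We also have $\xi_L=[\delta_L,a']$ with $a'\in A^0_{L'}$. The difference $a_L-a'$ lies in $A^0_L$ and commutes with $\delta_L$, so its $(i,i)$ block preserves $U$. The same is true of $a'$, and hence of $a$. Thus $a\in\fb'^0$. The new refinement is therefore tight, which contradicts maximality.
\end{proof}

From now on we fix such a refinement, and we write $r_i=\dim X_i$.

\subsection{The ruling surface}
We next describe how the bars change at a node. Suppose that $e$ interchanges two pieces $a$ and $b$ of the same degree. Let $\mu\in A^1_e$ be a matching, and let $a'$ and $b'$ be the partners of $a$ and $b$. We say that $\mu$ \emph{absorbs} the maps $X_b\to X_a$ if, for each such map $t$, there is a map $t^\sharp\colon X_{b'}\to X_{a'}$ in $A_e^0$, possibly zero, with $[\mu,t+t^\sharp]=0$. In that case $(1+t^\sharp)(1+t)$ commutes with $\mu$, and so
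\begin{equation}\label{eq:absorb}
(1+t)\mu(1-t)=(1-t^\sharp)\mu(1+t^\sharp)\ .
\end{equation}

\emph{Exactly one of the directions $X_b\to X_a$ and $X_a\to X_b$ is absorbed.} Indeed, suppose that $a$ and $b$ are both sources, or both targets, of $\mu$. By (C1), the maps $X_b\to X_a$ are absorbed exactly when $a'<b'$. Otherwise, (C2) and (C3) show that just the maps from the source to the target are absorbed. The same list shows that an element of degree $0$ which commutes with $\mu$, and is triangular for one of the two slices at $e$, has zero block in the direction that is not absorbed.

\begin{lemma}\label{lem:forms}
At each node $e$ there are a unipotent $u\in A^0_e$ and a matching $\mu\in A^1_e$ such that one of the following holds.
\begin{itemize}
\item[(P)] We have $\delta_e=u\mu u^{-1}$, and every bar of $\mu$ lies in one incoming and in one outgoing slice.
\item[(S)] The node interchanges pieces $a,b$ of the same degree, with $a<b$ on the incoming slice. The matching $\mu$ absorbs the maps $X_a\to X_b$, and $\delta_e=u(1+t)\mu(1-t)u^{-1}$ for an isomorphism $t\colon X_b\to X_a$.
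\end{itemize}
Conversely, a differential of either form, over any $\bZ/p^n$, is pure on the slices at $e$. The incoming bars and their isomorphisms are those of $\mu$. So are the outgoing ones, with one exception. In case {\rm(S)}, write $\phi_a\colon X_a\to X_{a'}$ and $\phi_b\colon X_b\to X_{b'}$ for the bar isomorphisms of $\mu$, or their inverses. Then $\{a,a'\}$ and $\{b,b'\}$ are replaced by the bars $\{a,b'\}$ and $\{b,a'\}$, with isomorphisms
\begin{equation}\label{eq:switch}
\phi_bt^{-1}\colon X_a\to X_{b'}\ ,\qquad-\phi_at\colon X_b\to X_{a'}\ .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the converse, where only the outgoing slice in case (S) needs an argument. Let $w$ act as $\left(\begin{smallmatrix}0&t\\-t^{-1}&0\end{smallmatrix}\right)$ on $X_a\oplus X_b$, and as the identity on the other pieces. Then $1+t=(1+t^{-1})\,w\,(1+t^{-1})$. Put $z=(t^{-1})^\sharp$, which commutes with $w$ and with $t^{-1}$. By~\eqref{eq:absorb},
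\begin{equation}\label{eq:bruhat}
(1+t)\mu(1-t)=(1-z)(1+t^{-1})\,(w\mu w^{-1})\,(1-t^{-1})(1+z)\ .
\end{equation}
For the outgoing order, $(1-z)(1+t^{-1})$ is unipotent, and $w\mu w^{-1}$ is the matching described by~\eqref{eq:switch}.

We now show that $\delta_e$ has one of the two forms. At the end node $e_0$, write $\delta_e=u\mu u^{-1}$ using purity on $L_0$. The restriction of $\mu$ to each row is acyclic, so each bar lies in one row, and (P) holds. The other end node is treated in the same way.

Suppose that $e$ interchanges $a<b$, with incoming slice $L$ and outgoing slice $L'$. If $\deg a\ne\deg b$, then $A_L^0=A^0_e$, and purity on $L$ gives (P). Otherwise, every unipotent element of $A^0_L$ factors as $u(1+t)$, with $u\in A^0_e$ unipotent and $t\colon X_b\to X_a$. Thus $\delta_e=u(1+t)\mu(1-t)u^{-1}$. If $\mu$ absorbs the maps $X_b\to X_a$, then (P) holds by~\eqref{eq:absorb}.

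If it does not, let $\rho$ be the rank of $t$. Split $X_a$ and $X_b$, and correspondingly their partners, so that $t$ is the sum of an isomorphism and a zero map. Apply~\eqref{eq:bruhat} to the first summand. In the Barannikov form on $L'$, we find $\rho$ pairs joining $a$ to $b'$, and $r_a-\rho$ pairs joining $a$ to $a'$. Likewise, $\rho$ pairs join $b$ to $a'$, and $r_b-\rho$ pairs join $b$ to $b'$. Purity on $L'$ forces $\rho=0$ or $\rho=r_a=r_b$. These are the cases (P) and (S).
\end{proof}

A node $e$ of type (S) is called a \emph{switch}, and we put $r_e=r_a=r_b$.

We build a cell complex $\Sigma$ as follows. Its vertices are the pieces. It has one edge for each bar of each slice. At each node, for each bar that is unchanged, we attach a bigon along the incoming and the outgoing copy of the bar. At each switch we also attach a quadrilateral $a\,a'\,b\,b'$ along the two old and the two new bars. The dimension $r_i$ is constant on each component $S$ of $\Sigma$, and we denote it by $r_S$.

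\begin{lemma}\label{lem:surface}
The complex $\Sigma$ is a closed orientable surface. If a component $S$ has $v_S$ vertices and $q_S$ quadrilaterals, then $\chi(S)=v_S-q_S$, and $q_S$ is even.
\end{lemma}

\begin{proof}
Each edge lies in two faces, one at each end of its slice. The link of a piece is the cycle of slices and nodes containing it. So $\Sigma$ is a closed surface. Direct each edge from its piece of even degree to its piece of odd degree. Each face can be oriented so that its boundary is the sum of its incoming edges minus the sum of its outgoing edges. For a quadrilateral, this uses $\deg a=\deg b$. The sum of all faces is then a cycle, so $\Sigma$ is orientable.

If $S$ has $m$ bigons, then it has $m+2q_S$ edges, and this gives the formula for $\chi(S)$. As $\chi(S)$ is even, it remains to show that $v_S$ is even. For a simplex $\sigma$, let $v(\sigma)$ be the number of pieces of $S$ whose sheet has domain $\sigma$. Let $\sigma'\subset\sigma$ be a face of codimension one. The pieces of $S$ over $\sigma$ and $\sigma'$ are paired by the bars of the lines $[s_0,\sigma]$ with $|s_0|=\sigma'$. Hence all the numbers $v(\sigma)$ have the same parity. The number of simplices of $\Delta$ is even, since $\chi(\Delta)=2$. So $v_S=\sum_\sigma v(\sigma)$ is even.
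\end{proof}

The bar isomorphisms define parallel transport along the edges of $\Sigma$. By Lemma~\ref{lem:forms}, the holonomy is $1$ around each bigon, and $-1$ around each quadrilateral.

\subsection{Lifting the minimal model}\label{sec:lifting}
The obstructions to lifting $\delta$ will lie in the cokernel of the map
\[
D\colon\bigoplus_eB_e\longrightarrow\bigoplus_LB_L\ ,\qquad(D\xi)_L=\xi_{e'}|_L-\xi_e|_L\quad\text{for }L\colon e\to e'\ .
\]

\begin{proposition}\label{prop:count}
We have $2\dim\coker D=\sum_Sr_S^2\,\chi(S)$, where $S$ ranges over the components of $\Sigma$.
\end{proposition}

\begin{proof}
For a finite-dimensional graded vector space $A$, put
\[
\kappa(A)=\sum_{n\le0}(-1)^n\dim A^n-\sum_{n\ge1}(-1)^n\dim A^n\ .
\]
If $A$ is a complex, and $B$ is its space of coboundaries of degree $1$, then
\begin{equation}\label{eq:kappa}
\kappa(A)=\kappa(\rH A)+2\dim B\ .
\end{equation}

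\emph{Step 1: a local identity.} We claim that, summing over the slices incident to a node $e$,
\begin{equation}\label{eq:local}
\sum_L\kappa(\rH A_L)-2\kappa(\rH A_e)=\begin{cases}2r_e^2&\text{if $e$ is a switch,}\\0&\text{otherwise.}\end{cases}
\end{equation}
At $e_0$, consider the surjection from $A_{L_0}$ onto the product of the algebras of the rows. Its kernel is filtered by the complexes of all maps from one row to an earlier row, and these are acyclic. This proves the claim at $e_0$, and the other end node is similar.

Let $e$ interchange $a<b$, with incoming slice $L$ and outgoing slice $L'$. As graded vector spaces, $A_L=A_e\oplus\Hom(X_b,X_a)$ and $A_{L'}=A_e\oplus\Hom(X_a,X_b)$. If $\deg a\ne\deg b$, the two extra summands have opposite values of $\kappa$, and $B_L=B_e=B_{L'}$. The claim then follows from~\eqref{eq:kappa}. If $\deg a=\deg b$, the left side of~\eqref{eq:local} equals
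\[
2r_ar_b-2\dim(B_L/B_e)-2\dim(B_{L'}/B_e)\ .
\]
Here $B_L/B_e$ is the quotient of $\Hom(X_b,X_a)$ by the $(a,b)$ blocks of the elements of $A^0_L$ commuting with $\delta_e$, and similarly for $L'$. To compute these dimensions we may assume that $u=1$ in Lemma~\ref{lem:forms}.

In case (P), exactly one direction is absorbed. So one quotient is zero and the other has dimension $r_ar_b$, as required. In case (S), let $x$ be any chain endomorphism of the bar $\{a,a'\}$ of $\mu$. Then $(1+t)x(1-t)=x-xt$ commutes with $\delta_e$, and its $(a,b)$ block $-x_{aa}t$ is arbitrary. Thus $B_L=B_e$. By~\eqref{eq:bruhat}, the same argument gives $B_{L'}=B_e$. This proves~\eqref{eq:local}.

\emph{Step 2: the index of $D$.} Let $\fn\subseteq\fg$ consist of the endomorphisms with $a_{ss}=0$ for all $s$. Then
\[
\sum_e\kappa(A_e)-\sum_L\kappa(A_L)=\kappa(\fn)\ .
\]
To see this, count how often each block $\Hom(X_j,X_i)$ occurs on the left. The path of a grid contributes $1$ if $i\le j$ in both the row and the column order. It contributes $0$ otherwise, because no pair is interchanged twice. Each line on which $i\le j$ contributes $-1$. By Lemma~\ref{lem:incidence}, the total is $0$ if $i$ and $j$ belong to the same sheet, and $1$ if the block belongs to $\fn$. No other block occurs.

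Sum~\eqref{eq:local} over all nodes, noting that each slice is counted twice. With~\eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:index}
2\Big(\sum_e\dim B_e-\sum_L\dim B_L\Big)=\kappa(\fn)+\sum_{e\text{ switch}}r_e^2\ .
\end{equation}

\emph{Step 3: the kernel of $D$.} By tightness, $\ker D=[\delta,\fb^0]$. Since $\rH^0(\fg)=\bF_p$, every cocycle in $\fg^0$ is a scalar plus a coboundary. Coboundaries lie in $\fn$, because $X$ is minimal. So all these cocycles lie in $\fb^0$, and
\[
\dim\ker D=\dim[\delta,\fg^0]-\dim(\fg^0/\fb^0)\ .
\]
Put $N=\sum_{s,n}(\dim X_s^n)^2$. Then $\kappa(\fg)=\kappa(\fn)+N$, and $2\dim(\fg^0/\fb^0)=N-\sum_ir_i^2$. The hypothesis on $\rH\fg$ gives $\kappa(\rH\fg)=0$, and hence $2\dim[\delta,\fg^0]=\kappa(\fg)$. Therefore
\[
2\dim\ker D=\kappa(\fn)+\sum_ir_i^2\ .
\]
Subtracting~\eqref{eq:index}, we get $2\dim\coker D=\sum_Sr_S^2(v_S-q_S)$. Lemma~\ref{lem:surface} concludes the proof.
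\end{proof}

Let $S$ be a component of $\Sigma$ which is a sphere. The holonomy around each face is central, and $S$ is simply connected. So parallel transport identifies all the algebras $\End(X_i)$, for $i\in S$, with a single algebra $E_S$ of dimension $r_S^2$. Define $\theta_S\colon\bigoplus_LB_L\to E_S$ on the summand $B_L$ by
\[
\theta_S([\delta_L,a])=\sum_{i\in L\cap S}(-1)^{\deg i}\,a_{ii}\ .
\]
This is well defined: if $a$ commutes with $\delta_L$, the two pieces of each bar cancel, by~\eqref{eq:bar}.

\begin{corollary}\label{cor:image}
The image of $D$ is the common kernel of the maps $\theta_S$, where $S$ ranges over the spherical components of $\Sigma$.
\end{corollary}

\begin{proof}
The incoming and the outgoing slices at a node partition the same set of pieces, so $\theta_SD=0$. The map $(\theta_S)_S$ is onto $\bigoplus_SE_S$, as one sees by taking $a$ supported on one diagonal block. On the other hand, the components which are not spheres have $\chi\le0$, by orientability. So Proposition~\ref{prop:count} gives $\dim\coker D\le\sum_S\dim E_S$.
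\end{proof}

\begin{proposition}\label{prop:lift}
There is a minimal sheet complex $\widetilde X$ over $\bZ_p$ with $\widetilde X\otimes\bF_p=X$.
\end{proposition}

\begin{proof}
Lift each piece to a free $\bZ_p$-module. The algebras $A_e$, $A_L$ and $\fb$ are then defined over each $\bZ/p^n$, by the same conditions on blocks. Call a lift of $\delta_e$ \emph{admissible} if it has the same form as $\delta_e$ in Lemma~\ref{lem:forms}, with the same bars. This property is preserved under conjugation by elements of $1+pA^0_e$. We construct compatible lifts $\delta^{(n)}\in\fb^1$ of $\delta$ over $\bZ/p^n$ which are admissible at every node. Put $\delta^{(1)}=\delta$, and suppose that $\delta^{(n)}$ is given.

We first lift the bar isomorphisms on each spherical component $S$. As $q_S$ is even, the class in $\rH^2(S;\{\pm1\})$ defined by the holonomies of the faces is trivial. So there are signs $\eta$ on the edges of $S$ whose product around each face is its holonomy. After multiplication by $\eta$, the parallel transport of $\delta^{(n)}$ is flat, and hence trivial. Thus there are isomorphisms $g_i\colon(\bZ/p^n)^{r_S}\to X_i$ such that the transport along each edge from $j$ to $i$ is $\eta\,g_ig_j^{-1}$. Lift the $g_i$ to $\bZ/p^{n+1}$. This lifts all the bar isomorphisms on $S$, and preserves the holonomy of every face.

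Next, for each node $e$ separately, lift the data $u$, $\mu$ and $t$ of $\delta_e^{(n)}$. This gives an admissible $\tilde\delta_e$ over $\bZ/p^{n+1}$. By~\eqref{eq:switch} and the condition on holonomies, we can arrange that $\tilde\delta_e$ induces the chosen bar isomorphisms on all spherical components. On the other components we take arbitrary lifts.

On a slice $L\colon e\to e'$, Lemma~\ref{lem:twolifts} gives
\[
\tilde\delta_{e'}|_L-\tilde\delta_e|_L=p^no_L\ ,\qquad\text{with }o_L=[\delta_L,a]\in B_L\ .
\]
By the second part of that lemma, the two pieces of each bar in a spherical component $S$ cancel in $\theta_S(o_L)$. So $\theta_S(o_L)=0$. By Corollary~\ref{cor:image}, we have $(o_L)=D\xi$ for some $\xi_e=[\delta_e,a_e]$. The elements
\[
(1+p^na_e)\,\tilde\delta_e\,(1-p^na_e)=\tilde\delta_e-p^n\xi_e
\]
are admissible, and they agree on every slice. They define $\delta^{(n+1)}$.

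The limit of the $\delta^{(n)}$ squares to zero on each grid, and so defines a sheet complex over $\bZ_p$. This complex is minimal, because its differential lies in $\fb^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The complex $K=\Hom(Y\otimes\bZ_p,\widetilde X)$ consists of finitely generated free $\bZ_p$-modules, and $\rH^1(K/p)\cong\rH^1(\fg)=0$. By Nakayama's lemma $\rH^1(K)=0$, so $\rH^0(K)\to\rH^0(K/p)$ is onto. Hence there is a chain map $Y\otimes\bZ_p\to\widetilde X$ which is a homotopy equivalence modulo $p$. On each stalk it is a quasi-isomorphism modulo $p$, and therefore a quasi-isomorphism. The stalks of $\widetilde X$ are free and have zero differential. So $\rH(Y_s)\otimes\bZ_p$ is free.
\end{proof}

\subsection{Connected families of functions}
We now construct complexes satisfying the hypotheses of Theorem~\ref{thm:rigid}.

\begin{defn}
A finite set $I$ of functions $V\to\bR$ is a \emph{connected family} if, for all $f,g\in I$, each of the vertex sets $\{f\ge g\}$ and $\{f>g\}$ is empty or induces a connected subcomplex of $\Delta$.
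\end{defn}

Fix $\alpha\in I$. A \emph{chain} of degree $n$ is a sequence $\alpha=f_0\vartriangleleft f_1\vartriangleleft\dots\vartriangleleft f_n$ in $I$; only consecutive terms are required to touch. For $v\in V$ and $c\in\bR$, let $K_n(\alpha;v,c)$ be the free Abelian group on the chains with $f_n(v)=c$. Its differential is $\sum_{i=1}^n(-1)^i\partial_i$, where $\partial_i$ deletes $f_i$ if the result is again a generator, and is zero otherwise.

\begin{theorem}\label{thm:families}
If $I$ is a connected family, then every complex $K_*(\alpha;v,c)$ has torsion-free homology.
\end{theorem}

For $f\in I$, let $C(f)$ be the following sheet complex. It is the simplicial chain complex of $\Delta$, with the simplex $\sigma$ placed at the sheet $f|_\sigma$, in degree $-\dim\sigma$. Its restriction to a line is either zero or an isomorphism $R\to R$, and so is acyclic. For $f\ge g$, the identity of the simplicial chain complex induces a chain map $\iota_{fg}\colon C(f)\to C(g)$, by discarding the non-touching entries. These maps are compatible with composition, and $\iota_{fg}=0$ unless $f\trianglerighteq g$. Thus $C$ is a functor on $R[I]$.

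\begin{lemma}\label{lem:CY}
Let $I$ be a connected family and $R$ a field. For $f,g\in I$, the complex $\Hom(C(f),C(g))$ lies in degrees $0$, $1$ and $2$. Its cohomology is given, naturally in $f$ and $g$, by
\[
\rH^0=\Hom_{R[I]}(f,g)\ ,\qquad\rH^1=0\ ,\qquad\rH^2=\Hom_{R[I]}(g,f)^*\ .
\]
\end{lemma}

\begin{proof}
Let $\Delta_\ge$ and $\Delta_>$ be the subcomplexes induced on $\{f\ge g\}$ and $\{f>g\}$. We have $f|_\sigma\trianglerighteq g|_{\sigma'}$ exactly when $\sigma'$ is a face of $\sigma$ lying in $\Delta_\ge$ but not in $\Delta_>$. So $\Hom(C(f),C(g))$ is the complex of graded maps $C_*(\Delta)\to C_*(\Delta_\ge,\Delta_>)$ which send each simplex to a combination of its faces.

Evaluation on the fundamental cycle maps this complex to $C_{2-*}(\Delta_\ge,\Delta_>)$. Filter both sides by $\dim\sigma'$. On the left, the summand of $\sigma'$ in the associated graded complex is the cochain complex spanned by the simplices containing $\sigma'$. It computes the local cohomology of the sphere at a point, and evaluation identifies this with $R$. Hence
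\[
\rH^n\Hom(C(f),C(g))\cong\rH_{2-n}(\Delta_\ge,\Delta_>;R)\ .
\]

Each of $\Delta_\ge$ and $\Delta_>$ is empty, or all of $\Delta$, or acyclic. Indeed, if it is neither empty nor all of $\Delta$, then it is connected. Its complement deformation retracts onto the subcomplex induced on the remaining vertices, which is connected too. So it is acyclic by Alexander duality.

It follows that the relative $\rH_1$ vanishes. The relative $\rH_2$ is non-zero exactly when $\Delta_\ge=\Delta\ne\Delta_>$, that is, when $f\trianglerighteq g$. It is then spanned by the fundamental class, which is the image of $\iota_{fg}$. The relative $\rH_0$ is non-zero exactly when $\Delta_>=\emptyset\ne\Delta_\ge$, that is, when $g\trianglerighteq f$. It is then spanned by the class of a point.

This last class is represented by the map $\tau\mapsto v$, where $v$ is any vertex with $f(v)=g(v)$, and $\tau$ is a positively oriented triangle containing $v$. If $g\ge h\ge f$, then $h(v)=f(v)$ as well. So precomposition with $\iota_{hf}$ and postcomposition with $\iota_{gh}$ both send the class of a point to the class of a point. This is the required naturality of $\rH^2$.
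\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Let $P$ be the normalised bar resolution of the rank-one module supported at $\alpha$, viewed as a complex over $\bZ[I]$. It has one summand $f_n$, in degree $-n$, for each chain $(f_0,\dots,f_n)$. Its differential is $\sum_{i=1}^n(-1)^i\partial_i$. For $i<n$, the map $\partial_i$ deletes $f_i$ if $f_{i-1}\vartriangleleft f_{i+1}$, and is zero otherwise. The map $\partial_n$ deletes $f_n$, using the generator of $\Hom(f_n,f_{n-1})$.

For $g\ne\alpha$, the complex $\Hom(g,P)$ is contractible, by the homotopy which appends $g$ to a chain. Also, $\Hom(\alpha,P)=\bZ$. The object $\alpha$ occurs in $P$ just once, in degree $0$. Hence, for every prime $p$, the cohomology of $\End(P\otimes\bF_p)$ is $\bF_p$, in degree $0$.

Let $Y$ be the total complex of $C(P)$. It is filtered by shifts of the complexes $C(f)$, so it is acyclic on every line. Filter $\End(Y\otimes\bF_p)$ by the canonical truncations of the complexes $\Hom(C(f),C(g))$. By Lemma~\ref{lem:CY}, the successive quotients are quasi-isomorphic to $\End(P\otimes\bF_p)$, to zero, and to $\End(P\otimes\bF_p)^*[-2]$. So the cohomology of $\End(Y\otimes\bF_p)$ is $\bF_p$ in degrees $0$ and $2$, and zero otherwise.

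Theorem~\ref{thm:rigid} therefore applies to $Y$, for every $p$. The stalk of $Y$ at the sheet $v\mapsto c$ is $K_{-*}(\alpha;v,c)$.
\end{proof}

\section{Applications}

Our main application is to the distance functions of a planar graph. The following statement contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:planar}
If $M$ is a planar metric, then $\MH_{k,l}(M)$ is a free Abelian group for all $k$ and $l$.
\end{theorem}

\begin{proof}
Let $M$ lie in the weighted planar graph $\tG$. We may delete loops, replace parallel edges by one edge with the least length in each direction, and add pendant vertices. So we may assume that $\tG$ is simple and has at least four vertices. It is then a spanning subgraph of the $1$-skeleton of a simplicial $2$-sphere $\Delta$. Distances are still measured in $\tG$.

The case $l=0$ is clear, so fix $l>0$ and $x,y\in M$. Let $T$ be the finite set of those lengths of tuples in $M$ which are smaller than $l$. Consider the functions
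\[
f_{z,t}=t+d(z,-)\colon V\to\bR\ ,\qquad z\in M,\ t\in T\ .
\]
They are distinct, since $f_{z,t}$ has a unique minimum, at $z$, with value $t$.

They also form a connected family. Indeed, let $w$ lie on a shortest path from $z$ to $v$, and let $g$ be any of the functions. Then $f_{z,t}(w)=f_{z,t}(v)-d(w,v)$, while $g(w)\ge g(v)-d(w,v)$. So each of the sets $\{g\ge f_{z,t}\}$ and $\{g>f_{z,t}\}$ contains, together with any vertex $v$, a path of $\tG$ from $z$ to $v$.

By the triangle inequality, the minimum of $f_{z',t'}-f_{z,t}$ is $t'-t-d(z,z')$, and it is attained at $z'$. Hence
\[
f_{z',t'}\trianglerighteq f_{z,t}\iff t'-t=d(z,z')\ .
\]
So the chains starting at $\alpha=f_{x,0}$ correspond to the tuples $(x,x_1,\dots,x_n)$ of length smaller than $l$. The last function of such a chain takes the value $l$ at $y$ exactly when $(x,x_1,\dots,x_n,y)$ has length $l$, and in that case $x_n\ne y$. The differentials correspond as well. Therefore
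\[
K_n(\alpha;y,l)\cong\MC_{n+1,l}(x,y)
\]
as chain complexes, and Theorem~\ref{thm:families} applies.
\end{proof}

\begin{corollary}\label{cor:coefficients}
Let $\tG$ be a planar graph or a planar digraph. Then its magnitude homology and its magnitude cohomology~\cite{Hep} are free, and $\MH_{k,l}(\tG;R)\cong\MH_{k,l}(\tG)\otimes R$ for every ring $R$. In particular, if $\tG$ is diagonal over one field, meaning that $\MH_{k,l}$ vanishes for $k\neq l$, then it is diagonal over $\bZ$.
\end{corollary}

\begin{proof}
For a digraph, fix $l$, and give length $l+1$ to each missing orientation of an edge. This produces a planar metric with the same complex $\MC_{*,l}$. The statements now follow from Theorem~\ref{thm:planar} and the universal coefficient theorem.
\end{proof}

Graphs of circuit rank at most three are planar. For them, the annihilator of the torsion provided by~\cite{CC} can thus be taken to be $1$, in every degree. For a general graph, the next corollary says where torsion can come from.

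\begin{corollary}\label{cor:local}
Let $\tG$ be a graph. If the homology of $\MC_{*,l}(x,y)$ has torsion, then the ball of radius $l$ around $x$ contains a subdivision of ${\tt K}_5$ or ${\tt K}_{3,3}$.
\end{corollary}

\begin{proof}
Let $\tH$ be the subgraph induced on the ball. If $d_\tG(x,z)+d_\tG(z,z')\le l$, then the shortest paths from $z$ to $z'$ lie in $\tH$, and so $d_\tH(z,z')=d_\tG(z,z')$. The inequality holds whenever $z$ precedes $z'$ in a tuple which starts at $x$ and has length $l$ in either metric. Hence $\tG$ and $\tH$ have the same complex $\MC_{*,l}(x,y)$. By Theorem~\ref{thm:planar}, $\tH$ is not planar, and Kuratowski's theorem applies.
\end{proof}

Since Theorem~\ref{thm:planar} allows arbitrary subsets of the vertices, it extends to continuous spaces.

\begin{corollary}\label{cor:geodesic}
Let $Y$ be a geodesic metric space homeomorphic to a subset of $S^2$, and let $M\subseteq Y$. Then $\MH_{k,l}(M)$ is torsion-free for all $k$ and $l$.
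\end{corollary}

\begin{proof}
The magnitude complex of $M$ is the filtered union of those of its finite subsets. Filtered colimits of torsion-free groups are torsion-free, so we may assume that $M$ is finite.

We join the pairs of points of $M$ by geodesics, one pair at a time, so that the union remains a finite graph. Follow a new geodesic until it first meets an earlier one, $\gamma$. Replace the part between this point and its last point on $\gamma$ by the corresponding arc of $\gamma$. Continue from there with the remaining earlier geodesics. The result is still a geodesic. It consists of finitely many arcs, each either contained in the earlier union or with interior disjoint from it.

The final union is a planar graph. With the edge lengths induced from $Y$, it contains $M$ isometrically. So $M$ is a planar metric.
\end{proof}

A second application concerns posets. A finite poset has \emph{order dimension} at most $m$ if it is isomorphic to a subposet of $\bR^m$ with the product order.

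\begin{corollary}\label{cor:posets}
The order complex of a finite poset $Q$ of order dimension at most three has torsion-free homology.
\end{corollary}

\begin{proof}
Embed $Q$ in $(0,\infty)^3$. Let $\Delta$ be the boundary of the tetrahedron on $V=\{0,1,2,3\}$. Every non-empty set of vertices is connected, so every finite set of functions is a connected family. Let $I$ consist of $\alpha=(0,0,0,0)$ and of the functions $(0,q_1,q_2,q_3)$, for $q\in Q$. They all agree at the vertex $0$, so $\trianglerighteq$ coincides with $\ge$ on $I$. Up to a shift and a sign, $K_*(\alpha;0,0)$ is then the augmented chain complex of the order complex of $Q$. Theorem~\ref{thm:families} concludes the proof.
\end{proof}

The next example shows that neither planarity nor the bound on the dimension can be dropped.

\begin{example}\label{ex:moore}
Let $O_m$ be the face poset of a circle subdivided into $m$ edges. For $n\geq2$, let $\pi\colon O_{2n}\to O_2$ be the $n$-fold covering. Define $Q_n=O_{2n}\sqcup O_2\sqcup\{c\}$ by adding, for each $y\in O_{2n}$, the relation $y<c$ and the relations $y<z$ for $z\ge\pi(y)$. The subposet $O_{2n}\sqcup O_2$ deformation retracts onto $O_2$. So the order complex of $Q_n$ is homotopy equivalent to the mapping cone of $\pi$, and it has $\rH_1=\bZ/n$.

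Following~\cite{KY}, let $\tG_n$ be the Hasse diagram of $Q_n$ with a minimum $\hat0$ and a maximum $\hat1$ adjoined. All maximal chains of $Q_n$ have three elements. Hence $\MC_{*,4}(\hat0,\hat1)$ is the augmented chain complex of the order complex, shifted by two, and $\bZ/n$ is a summand of $\MH_{3,4}(\tG_n)$. Deleting seven vertices from $\tG_n$ leaves a cycle, so its treewidth is at most $9$. Thus bounding the treewidth, or excluding an arbitrary minor, does not even bound the torsion in a fixed bidegree.

The poset $Q_2$ consists of the vertices, the edges and the $4$-cycles of the complete graph on $\{o,x,y,z\}$. Let $F$ be the $4$-cycle avoiding $xy$ and $oz$. Take a linear extension beginning with
\[
o<y<oy<z<yz<x<xz<ox<F<xy<oz\ ,
\]
and its two images under the rotation $x\mapsto y\mapsto z\mapsto x$. Take a fourth linear extension in which $o$ lies above $xy$, $yz$ and $xz$. Each vertex lies above each edge avoiding it in one of these orders. Likewise, each edge lies above the $4$-cycle avoiding it in one of them. It follows that the four orders intersect in $Q_2$. So $Q_2$ has dimension at most four, and this completes the proof of Theorem~\ref{thm:C}.
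\end{example}

Our argument uses the sphere in Lemma~\ref{lem:CY}: on a surface of positive genus, Voronoi cells need not be acyclic. We do not know whether the torsion in $\MH_{k,*}$ has bounded exponent on the graphs which embed in a fixed such surface.

\end{document}
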